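\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Lodd}{\mathrm L_{\mathrm{odd}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

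\title{Cyclic $A_\infty$-categories of matrix factorisations\\ over a base ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Murfet's idempotent finite $A_\infty$-model of the DG-category of matrix factorisations exists over every commutative ring, and that it can be made cyclic for the residue pairing once $2$ is invertible. Over a $\QQ$-algebra we determine exactly when the idempotent can be removed in a way that is cyclic for the Kapustin--Li pairing.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W\in R=k[x_1,\ldots,x_n]$ be a potential over a commutative ring $k$, and let $\cA$ be the DG-category of its finite rank matrix factorisations. The mapping complexes of $\cA$ have infinite rank over $k$. For computations in open topological string theory one wants instead an $A_\infty$-category which is \emph{Hom-finite}, meaning that its mapping complexes are finitely generated projective, and \emph{cyclic}, meaning that its operations are invariant under a perfect pairing.

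When $k$ is a $\QQ$-algebra, the main theorem of Murfet \cite{Mu} gives a strictly unital $A_\infty$-structure, as a sum over trees, on the modules
\[
\cB(X,Y)=R/I\otimes_R\Hom_R(X,Y),\qquad I=(\partial_{x_1}W,\ldots,\partial_{x_n}W).
\]
It is a model of the category $\cA_\theta$ obtained by completing $\cA$ along $I$ and adjoining odd variables $\theta_1,\ldots,\theta_n$. One recovers $\cA$ from an idempotent $A_\infty$-functor $E$ of $\cB$. Two problems are left open in \cite{Mu}: to relate such models to cyclic structures, and to split $E$.

The modules $\cB(X,Y)$ carry the perfect pairing
\begin{equation}\label{eq:res}
\langle a,b\rangle=\operatorname{Res}\left[\frac{\str(ab)\,dx_1\cdots dx_n}{\partial_{x_1}W,\ldots,\partial_{x_n}W}\right].
\end{equation}
Our main result, Theorem \ref{thm:main}, strengthens Murfet's theorem in two ways. The theorem holds over \emph{every} commutative ring, on the same modules. If $2$ is invertible, the sum over trees can moreover be chosen strictly unital and cyclic for \eqref{eq:res} at the same time. The hypothesis on $2$ cannot be dropped (Proposition \ref{prop:two}).

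One would most like a cyclic Hom-finite model of $\cA$ itself, with no idempotent. In general there is none, even for a Morse potential in three variables over a Dedekind domain containing $\mathbb R$ (Theorem \ref{thm:circle}). For $\QQ$-algebras we find the exact condition (Theorem \ref{thm:split}). If $k$ is regular of finite dimension, a model that is cyclic for the Kapustin--Li pairing always exists for even $n$. For odd $n$ it exists if and only if certain classes $w(X)$ in the odd Witt groups of $k$ vanish. In particular it exists for every potential over $\mathbb C[u_1,\ldots,u_v]$. We do not claim strict units for these split models; see Remark \ref{rem:units}.

Here is the idea of the main theorem. Each $t=\partial_{x_i}W$ acts null-homotopically, so a mapping complex $M$ becomes contractible when $t$ is inverted. Hence $M\theta$ may be replaced by $M[t^{-1}]/M$. This replaces $\cA_\theta$ by an iterated square-zero extension on which the residue is a strict trace, and no denominators are involved. We then embed $\cB$ isometrically and contract its orthogonal complement by a self-adjoint homotopy.

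\medskip
\textbf{Outline of the paper.} Section \ref{sec:background} fixes conventions. The model is presented in Section \ref{sec:model}, the splitting theorem in Section \ref{sec:split}, and the counterexample in Section \ref{sec:circle}. Appendix \ref{app:formations} contains the linear algebra behind $w(X)$. The two longer proofs are in Appendix \ref{app:proofs}.

\medskip
\textbf{Related work.} The Koszul retraction of Section \ref{sec:model} is a denominator-free form of the one in \cite{DM,Mu}. Over a field of characteristic zero, cyclic minimal models of $\cA$ exist by Shklyarov's Calabi--Yau structure \cite{Sh} and the Darboux theorem of Kontsevich--Soibelman \cite{KS}. Amorim--Tu \cite{AT} prove a unital Darboux theorem, and Tu \cite{Tu} gives an explicit cyclic model for the stabilised residue field. The method of \cite{AT} is applied over a base ring in \cite[Lemma 3.2]{Lim}, where the Ext modules are free. In our setting the cohomology need not be projective, so minimal models are not available.

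Cyclic transfer along a self-adjoint homotopy is standard \cite{Ka}, as is the cyclic structure on an extension by the dual \cite{Se}. Traces built from compactly supported forms appear in \cite{HL}. Formations are taken from Ranicki \cite{Ra}, and our use of chains of Lagrangians is modelled on Sturm sequences \cite{BL}. Strictly self-dual representatives of $\mathbb Z$-graded complexes are studied in \cite{EPW,OT}. The square root that fails to exist in Section \ref{sec:circle} is an instance of the orientation data of \cite{KS2}.

\section{Background}\label{sec:background}

Throughout, $k$ is a commutative ring, complexes are $\mathbb Z_2$-graded, and the Koszul sign rule is in force. Homotopies are $k$-linear. A complex is \emph{finite} if its underlying module is finitely generated projective.

A \emph{retraction} of a complex $D$ onto a complex $V$ consists of chain maps $\iota:V\to D$, $\pi:D\to V$ and an odd operator $h$ with
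\[
\pi\iota=1,\qquad 1-\iota\pi=[d,h],\qquad h^2=0,\quad h\iota=0,\quad \pi h=0.
\]
A \emph{trivial surjection} is a chain map which has a section as a map of graded modules and has contractible kernel. These are exactly the maps $\pi$ occurring in retractions. Indeed, the kernel splits off as a complex, and a contraction $h$ can be replaced by $hdh$, which squares to zero.

A \emph{pairing} on a family of complexes $V(X,Y)$ is a family of bilinear maps $\varphi:V(Y,X)\times V(X,Y)\to k$ of a fixed parity. Put
\[
\partial\varphi(a,b)=\varphi(da,b)+(-1)^{|a|}\varphi(a,db).
\]
We call $\varphi$ \emph{closed} if $\partial\varphi=0$ and \emph{symmetric} if $\varphi(a,b)=(-1)^{|a||b|}\varphi(b,a)$. Closed pairings are \emph{homotopic} if they differ by some $\partial\eta$. If both are symmetric and $2$ is invertible, we may take $\eta$ symmetric. A closed pairing is \emph{perfect}, respectively \emph{homotopy perfect}, if it induces isomorphisms, respectively homotopy equivalences, from $V(Y,X)$ to the shifted dual of $V(X,Y)$.

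\subsection{$A_\infty$-categories}

We use odd operations $r_m$ on the suspended mapping complexes, where $a$ has degree $\widetilde a=|a|+1$, and we write morphisms in the order of composition. For a DG-category, $r_1=d$ and $r_2(a,b)=(-1)^{|a|}ab$. Given a symmetric pairing, set $\omega(a,b)=(-1)^{|a|}\langle a,b\rangle$. The pairing is \emph{invariant} if for all $m\ge1$
\[
\omega\big(r_m(a_1,\ldots,a_m),a_0\big)=(-1)^{\widetilde a_0(\widetilde a_1+\cdots+\widetilde a_m)}\,\omega\big(r_m(a_0,\ldots,a_{m-1}),a_m\big).
\]
A Hom-finite $A_\infty$-category with a perfect invariant pairing is \emph{cyclic}. A \emph{trace} on a DG-category is a homogeneous functional on endomorphisms with $\Tr(da)=0$ and $\Tr(ab)=(-1)^{|a||b|}\Tr(ba)$. The pairing $\Tr(ab)$ is then invariant.

We use homotopy transfer over an arbitrary ring, as proved by Markl \cite{Ma}. Suppose $\cD$ is a DG-category and we are given homotopy equivalences $V(X,Y)\simeq\cD(X,Y)$. Then they extend to an $A_\infty$-structure $\rho$ on $V$ with $\rho_1=d$, and to $A_\infty$-functors $F:\cD\to V$ and $G:V\to\cD$ with an $A_\infty$-homotopy $GF\simeq1$. For a retraction $(\iota,\pi,h)$ and $m\ge2$,
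\begin{equation}\label{eq:trees}
\rho_m=\sum_T(-1)^{e(T)}\rho_T .
\end{equation}
Here $T$ runs over plane binary trees with $m$ inputs and $e(T)$ is the number of internal edges. The operator $\rho_T$ has $\iota$ at the inputs, $r_2$ at the vertices, $h$ on the internal edges and $\pi$ at the root. The component $G_m$ is the same sum with $-h$ at the root.

\begin{lemma}\label{lem:transfer}
Let $(\iota,\pi,h)$ be a retraction of $\cD$ onto $V$.
\begin{itemize}
\item[(a)] If $1_X=\iota(e_X)$ for all $X$, then the $e_X$ are strict units for $\rho$.
\item[(b)] If $V$ is a DG-category and $\pi$ is a DG-functor, then $\rho$ is the given structure on $V$ and $\pi G=1$.
\item[(c)] If $\cD$ has a trace with $\Tr(ha\cdot hb)=\Tr(ha\cdot\iota v)=0$ for all $a,b,v$, then $\Tr(\iota v\cdot\iota w)$ is an invariant pairing for $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An input $e_X$ makes the adjacent vertex act as $\pm1$. If $m\ge3$, the tree then contains one of $h\iota$, $h^2$, $\pi h$. The case $m=2$ follows from $\pi\iota=1$.

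(b) Use $\pi h=0$ and the multiplicativity of $\pi$.

(c) Write $\langle a,b\rangle=\Tr(ab)$. The image of $\iota$ is orthogonal to $\ker\pi=\operatorname{im}h+d\operatorname{im}h$. So $\omega(\rho_T(a_1,\ldots,a_m),a_0)=\omega(r_2(y_1,y_2),y_0)$, where the $y_i$ are the values of the three branches at the last vertex and $y_0=\iota a_0$. Also
\[
\langle ha,b\rangle=\langle ha,dhb\rangle=(-1)^{|a|}\langle dha,hb\rangle=(-1)^{|a|}\langle a,hb\rangle,
\]
so $\omega(a,hb)=(-1)^{|a||b|}\omega(b,ha)$. When $a$ and $b$ are outputs of $r_2$, this is the Koszul sign for exchanging their two blocks of inputs. Thus we may move to a neighbouring vertex, and by invariance in $\cD$ we may rotate about a vertex. Up to the Koszul sign, the value therefore depends only on the unrooted tree. The sum over all trees is invariant.
\end{proof}

\section{The cyclic idempotent finite model}\label{sec:model}

\begin{setup}\label{setup}
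We fix the following data.
\begin{itemize}
\item A \emph{potential} $W\in R=k[x_1,\ldots,x_n]$ with $n\ge1$. This means that the $t_i=\partial_{x_i}W$ form a quasi-regular sequence whose Koszul complex is exact outside degree zero, and that $J=R/I$ is finite free over $k$, where $I=(t_1,\ldots,t_n)$. We assume $J\ne0$, since otherwise every object is contractible.
\item A full DG-subcategory $\cA$ of nonzero finite rank matrix factorisations of $W$, and odd maps $\lambda_i^X$ with $[d_X,\lambda_i^X]=t_i$, for instance $\partial_{x_i}d_X$.
\item A $k$-linear section $\sigma:J\to R$ with $\sigma(1)=1$. It induces a $k[[t]]$-linear isomorphism from $J\otimes k[[t]]$ to the $I$-adic completion $\widehat R$, where $k[[t]]=k[[t_1,\ldots,t_n]]$ \cite[Lemma 3.3.2]{Li}.
\item The residue $\res:J\to k$, and a $k[[t]]$-linear lift $\tau:\widehat R\to k[[t]]$ of it. All we use about the residue is that $\res(fg)$ is a perfect pairing on $J$ \cite{SS}.
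\end{itemize}
Put $\Lambda=\bigwedge(k\theta_1\oplus\cdots\oplus k\theta_n)$ and
\[
\hA=\cA\otimes_R\widehat R,\qquad \cA_\theta=\Lambda\otimes\hA,\qquad \cB(X,Y)=J\otimes_R\cA(X,Y).
\]
Let $e_X\in\cB(X,X)$ be the identity matrix. The \emph{residue pairing} on $\cB$ and the \emph{Kapustin--Li pairing} \cite{KL} on $\cA$ and $\hA$ are
\[
\langle a,b\rangle=\res\str(ab),\qquad \langle a,b\rangle_{KL}=\res\str(\lambda_1\cdots\lambda_n\,ab).
\]
\end{setup}

Let $M=\hA(X,Y)$, with differential $d$. Choosing bases of $X$ and $Y$, we identify $M$ with $\cB(X,Y)\otimes k[[t]]$. Write $K\otimes M$ for $\Lambda\otimes M$ with differential $d+\sum_it_i\theta_i^*$, where $\theta_i^*$ is contraction. Let $\sigma:\cB(X,Y)\to K\otimes M$ be the inclusion, and let $p$ be the projection that sets all $t_i,\theta_i$ to zero.

\begin{definition}\label{def:operators}
For a monomial $t^w\theta_S$, let $j$ be the least index with $w_j>0$ or $j\in S$. Put $H(t^w\theta_S)=t_j^{-1}t^w\theta_j\theta_S$ if $j$ exists and $j\notin S$, and zero otherwise. Let $\lambda_i$ be any odd $k[[t]]$-linear operators on $M$ with $[d,\lambda_i]=t_i$, for example composition with $\lambda_i^Y$. Define
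\begin{gather*}
\sigma_\infty=\sum_{j\ge0}(-Hd)^j\sigma,\qquad \phi_\infty=\sum_{j\ge0}(-Hd)^jH,\\
U=(1+\lambda_1\theta_1^*)\cdots(1+\lambda_n\theta_n^*).
\end{gather*}
The sums are finite because $H$ raises the $\theta$-degree.
\end{definition}

\begin{lemma}\label{lem:koszul}
The triple $(\sigma_\infty,p,\phi_\infty)$ is a retraction of $K\otimes M$ onto $\cB(X,Y)$. The map $U:K\otimes M\to\cA_\theta(X,Y)$ is an isomorphism of complexes, and $U\sigma_\infty(e_X)=1_X$. The functor $\cA\to\hA$ is a homotopy equivalence on mapping complexes.
\end{lemma}

\begin{proof}
For the differential $\sum t_i\theta_i^*$ alone, $(\sigma,p,H)$ is the tensor product of the retractions in one variable. Apply the perturbation lemma to $d$. Neither $p$ nor the induced differential acquires a correction, since $pdH=0$.

The operator $U_i=1+\lambda_i\theta_i^*$ has inverse $1-\lambda_i\theta_i^*$ and commutes with each $t_j\theta_j^*$. It satisfies $dU_i=U_i(d+t_i\theta_i^*)$, so $U$ is an isomorphism of complexes. The claim about units follows from $d(1_X)=0$ and $\theta_i^*(1)=0$.

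The Koszul complex over $R$, augmented to $J$, is a bounded exact complex of projective $k$-modules. So it too retracts onto $J$ by a homotopy raising the $\theta$-degree. Hence $p$ is a homotopy equivalence before completion as well. Conjugating by $U$, the map $\Lambda\otimes\cA\to\Lambda\otimes\hA$ is a homotopy equivalence, and therefore so is its summand $\cA\to\hA$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be any commutative ring.
\begin{itemize}
\item[(i)] Decorate the trees in \eqref{eq:trees} by
\[
\iota=U\sigma_\infty,\qquad h=U\phi_\infty U^{-1},\qquad \pi=pU^{-1}.
\]
Then $(\cB,\rho)$ is a Hom-finite $A_\infty$-category with strict units $e_X$, and $\rho_1$ is induced from $\cA$. There are $A_\infty$-functors $F:\cA_\theta\to\cB$ and $G:\cB\to\cA_\theta$ whose linear terms are inverse homotopy equivalences, and an $A_\infty$-homotopy $GF\simeq1$.
\item[(ii)] Suppose $2$ is invertible. There is a DG-category $\cD$ with a trace, a DG-functor $q:\cD\to\cA_\theta$ which is a trivial surjection on mapping complexes, and a retraction of $\cD$ onto $\cB$, with the following property. The operations \eqref{eq:trees} of this retraction satisfy all the conclusions of (i), and they make $\cB$ cyclic for the residue pairing.
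\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas \ref{lem:koszul} and \ref{lem:transfer}(a). The category $\cD$ and the retraction in (ii) are constructed explicitly in Appendix \ref{app:main}.
\end{proof}

Let $i:\hA\to\cA_\theta$ be the inclusion, and let $z:\cA_\theta\to\hA$ set the $\theta_j$ to zero. Put $E=FizG$.

\begin{corollary}
Over any commutative ring, $(\cB,E)$ is an idempotent finite $A_\infty$-model of $\hA$ in the sense of \cite{Mu}. That is, $\mathsf I=Fi$ and $\mathsf P=zG$ satisfy $\mathsf P\mathsf I\simeq1$ and $\mathsf I\mathsf P=E$. If $2$ is invertible, $\cB$ may be taken strictly unital and cyclic.
\end{corollary}

\begin{proof}
We have $zGFi\simeq zi=1$.
\end{proof}

The cyclic structure determines the Kapustin--Li pairing.

\begin{proposition}\label{prop:KL}
In Theorem \ref{thm:main}(ii), the pairing $\langle F_1(\theta_1\cdots\theta_na),F_1b\rangle$ on $\hA$ is homotopic to $(-1)^n\langle a,b\rangle_{KL}$. The Kapustin--Li pairing is homotopy perfect.
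\end{proposition}

\begin{proof}
See the end of Appendix \ref{app:main}. The second assertion is known \cite{CM}; we reprove it in passing.
\end{proof}

\begin{proposition}\label{prop:two}
If $2$ is not invertible in $k$, then for $W=xy$ no $A_\infty$-structure on $\cB$ with the properties in Theorem \ref{thm:main}(i) is cyclic for the residue pairing.
\end{proposition}

\begin{proof}
Let $X$ be the factorisation $x\cdot y$ of rank $(1|1)$. Then $J=k$ and $\cB(X,X)=\End(k^{1|1})$ with $\rho_1=0$. The algebra $(\cB(X,X),\rho_2)$ is isomorphic to $H^*\cA_\theta(X,X)=\bigwedge(k\theta_1\oplus k\theta_2)$. Suppose the pairing is invariant. Since $\langle e_X,e_X\rangle=0$, every even element $a=c+c'\theta_1\theta_2$ satisfies
\[
\langle a,a\rangle=\langle e_X,\rho_2(a,a)\rangle=2cc'\langle e_X,\theta_1\theta_2\rangle\in2k.
\]
But the projector onto the even part of $k^{1|1}$ has $\langle a,a\rangle=\pm1$.
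\end{proof}

\subsection{Algorithms}

Every operator in Theorem \ref{thm:main} shifts the exponents of $t$ by amounts that are bounded below; see Step 4 of Appendix \ref{app:main}. A given matrix entry of $\rho_m$ therefore involves only finitely many terms of the expansions in $t$. If $k$ is a field, these terms are found by repeated division by a Gr\"obner basis of $I$, as in \cite[Appendix A]{Mu}. So the operations in (i) are computable in every characteristic, and the cyclic operations in (ii) in every characteristic other than $2$.

\section{Splitting the idempotent}\label{sec:split}

In this section $k$ is a $\QQ$-algebra.

\begin{definition}
A \emph{cyclic finite model} of $\cA$ is a cyclic Hom-finite $A_\infty$-category $\cC$ with the same objects, together with $A_\infty$-functors $F:\cA\to\cC$ and $G:\cC\to\cA$. We require that $F_1,G_1$ are inverse homotopy equivalences, that $GF\simeq1$, and that the pairing of $\cC$ is homotopic to $\langle G_1a,G_1b\rangle_{KL}$.
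\end{definition}

Let $\Lodd(k)=\mathrm L_1^p(k)\oplus\mathrm L_3^p(k)$ be the sum of the odd projective L-groups, recalled in Appendix \ref{app:formations}. It agrees with the sum of Balmer's two odd Witt groups \cite{Wa}. Suppose $n$ is odd and $\cA(X,X)$ is homotopy equivalent to a finite complex $C$. By Proposition \ref{prop:KL} and Lemma \ref{lem:trace}, the Kapustin--Li pairing gives a symmetric, homotopy perfect pairing on $C$, unique up to homotopy. Appendix \ref{app:formations} attaches to it a class
\[
w(X)\in\Lodd(k)
\]
which does not depend on the choices.

\begin{theorem}\label{thm:split}
The category $\cA$ has a cyclic finite model if and only if both of the following hold:
\begin{itemize}
\item[(a)] every $\cA(X,Y)$ is homotopy equivalent to a finite complex;
\item[(b)] $n$ is even, or $w(X)=0$ for every object $X$.
\end{itemize}
\end{theorem}

\begin{proof}
See Appendix \ref{app:split}.
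\end{proof}

\begin{corollary}\label{cor:regular}
Let $k$ be a regular Noetherian $\QQ$-algebra of finite Krull dimension. Then (a) holds. Hence $\cA$ has a cyclic finite model if $n$ is even or $\Lodd(k)=0$. In particular it has one, for every potential, if $k$ is a regular local ring or a polynomial ring over a field.
\end{corollary}

\begin{proof}
The complex $M=\cA(X,Y)$ consists of free $k$-modules. Its cohomology is finitely generated over $J$, hence over $k$. Choose a finite complex $P$ with zero differential and a map $P\to M$ that is onto in cohomology. If $H^*M$ is projective, choose it bijective in cohomology. The cohomology of the cone is zero or has smaller projective dimension. After finitely many steps we reach an acyclic complex of projectives. Its cycles are arbitrarily high syzygies, hence projective, so it is contractible. Finite complexes are closed under cones, which proves (a).

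The odd Witt groups vanish for local rings containing $\frac12$ \cite{Ba1}. They are invariant under polynomial extension for regular rings containing $\frac12$ \cite{Ba2}.
\end{proof}

\begin{corollary}
Over every $\QQ$-algebra, the full subcategory of matrix factorisations on the objects $\Lambda\otimes X$, for $X\in\cA$, has a cyclic finite model. Thus $\cA$ is always Morita equivalent to a cyclic Hom-finite $A_\infty$-category.
\end{corollary}

\begin{proof}
The mapping complexes $\End(\Lambda)\otimes\cA(X,Y)$ are sums of copies of $\Lambda\otimes\cA(X,Y)\simeq\cB(X,Y)$, so (a) holds. For the supertrace form, $\End(\Lambda)$ is a sum of two isotropic submodules, each isomorphic to $\Lambda^{\oplus2^{n-1}}$. So the endomorphism complex of $\Lambda\otimes X$, with its pairing, is equivalent to $V\oplus V^\vee$ for a finite complex $V$. This pairing is perfect, and (b) follows from Proposition \ref{prop:strict}. Finally, $\Lambda\otimes X$ is a sum of copies of $X$ and $X[1]$.
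\end{proof}

\begin{remark}\label{rem:units}
The models in this section are cohomologically unital, and we do not prove that their units can be made strict. For even $n$ this imposes a further condition on the Calabi--Yau structure, already over a field \cite{AT}.
\end{remark}

\section{A potential over the circle}\label{sec:circle}

Let $k$ and $\cL$ be the parts of even and of odd polynomial degree in $\mathbb R[\alpha,\beta]/(\alpha^2+\beta^2-1)$. The ring $k$ is the coordinate ring of the circle with coordinates $\beta^2-\alpha^2$ and $2\alpha\beta$, so it is a Dedekind domain. The invertible module $\cL$ satisfies $\cL^{\otimes2}\cong k$ and $\cL^{\oplus2}\cong k^2$. On real points it is the M\"obius bundle, so it is not the square of an invertible module. The ideal $\mathfrak p=\alpha\cL=(\alpha^2,\alpha\beta)$ is maximal and isomorphic to $\cL$.

\begin{theorem}\label{thm:circle}
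The polynomial
\[
W=vz(1+y^2)-v-z+\beta^2\in R=k[v,y,z]
\]
is a potential with $J=k$. It has a matrix factorisation $X$ of rank $(3|3)$ such that $\cA(X,X)$ is not homotopy equivalent to any finite complex with a closed perfect pairing, of either parity. So $\cA$ has a Hom-finite model but no cyclic one, and $w(X)\ne0$.
\end{theorem}

\begin{proof}
The partial derivatives are $g=z(1+y^2)-1$, $2vzy$ and $v(1+y^2)-1$. They generate the ideal $(v-1,y,z-1)$, of height $3$ in a regular ring. So $W$ is a potential and $J=k$. We have
\[
W=(v-\beta^2)\,g+z(\beta y+\alpha)(\beta y-\alpha).
\]
Let $P=(k\oplus\cL)\otimes R$. Define $f:P\to R$ and $s\in P$ by
\[
f(a,l)=ga+(\beta y-\alpha)l,\qquad s=\big(v-\beta^2,\ z(\beta y+\alpha)\big).
\]
Then $f(s)=W$, so contraction with $f$ plus multiplication by $s$ makes $\bigwedge P$ a factorisation of $W$. Both of its components are isomorphic to $P$. Adding the contractible factorisation $1\cdot W$ on $\cL\otimes R$ gives a free factorisation $X$ of rank $(3|3)$.

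Normal ordering identifies $\End(\bigwedge P)$ with the Koszul complex of $(f,s)$ on $\bigwedge P\otimes\bigwedge P^*$; see \cite[\S5.3]{Mu}. The ideal of $(f,s)$ is
\[
\big(g,\ v-\beta^2,\ (\beta y-\alpha)\cL,\ z(\beta y+\alpha)\cL\big)=(\mathfrak p,\ v-1,\ y,\ z-1).
\]
Indeed, $z$ is a unit modulo $g$, so the left side contains $\alpha\cL$ and $\beta y\cL$, and $\beta^2\equiv1$ modulo $\mathfrak p$. This ideal has height $4$, so the Koszul complex resolves the quotient. Therefore $H^0\cA(X,X)=k/\mathfrak p$ and $H^1\cA(X,X)=0$.

Let $V$ be a finite complex with this cohomology. In $K_0(k)$ we have $[V_0]-[V_1]=[k]-[\mathfrak p]$, so $\det V_0\otimes(\det V_1)^{-1}\cong\cL$. An odd perfect pairing would give $V_1\cong V_0^*$ and make $\cL$ a square. An even one would give $V\cong V^*$, whereas $H^1(V^*)\cong\operatorname{Ext}^1_k(k/\mathfrak p,k)\ne0$.

A Hom-finite model exists by Corollary \ref{cor:regular} and homotopy transfer. Finally $w(X)\neq0$ by Proposition \ref{prop:strict}.
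\end{proof}

\appendix

\section{Formations}\label{app:formations}

In this appendix $2$ is invertible. A \emph{formation} $(Z;L,B)$ is a finitely generated projective graded module $Z$ with a perfect symmetric pairing, together with two graded Lagrangian summands. Write $L\pitchfork N$ when $L$ and $N$ are complementary Lagrangians. Every Lagrangian has such a complement. A formation is
\begin{itemize}
\item \emph{trivial} if $L\pitchfork B$;
\item a \emph{boundary} if $L\pitchfork N\pitchfork B$ for some $N$;
\item \emph{constant} if $L=B$, in which case it is a boundary.
\end{itemize}
For an even pairing, a formation is a symmetric formation on $Z_0$ together with a skew-symmetric one on $Z_1$. Identify two such formations if they become isomorphic after adding trivial formations and boundaries. The classes form the group $\Lodd(k)$ \cite{Ra}.

\begin{lemma}\label{lem:null}
Suppose that the pairing of a formation $\Phi$ is odd, or that it is even and $[\Phi]=0$ in $\Lodd(k)$. Then $\Phi$ becomes a boundary after adding trivial and constant formations.
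\end{lemma}

\begin{proof}
For an odd pairing, Lagrangians correspond to summands of $Z_0$. Let $s,s'$ be sections of the projections of $Z_0$ onto $P=Z_0/L_0$ and $P'=Z_0/B_0$. In $Z_0\oplus P'\oplus P$, the summands $L_0\oplus P$ and $B_0\oplus P'$ have the common complement
\[
\{(sa+s'b,\,b,\,a):a\in P,\ b\in P'\}.
\]
This proves the first case.

For the second, let $Z^-$ denote $Z$ with the negated pairing, and let $\Delta\subset Z\oplus Z^-$ be the diagonal. If $L\pitchfork B$, then $L\oplus B\pitchfork\Delta\pitchfork B\oplus L$. So any trivial formation becomes a boundary on adding another trivial one. After adding a trivial formation to $\Phi=(Z;L,B)$, we may therefore assume that $\Phi\oplus(Z';L',B')$ is a boundary, with common complement $N$, and that $L'\pitchfork N'\pitchfork B'$. Choose $B''\pitchfork B$. Then
\[
L\oplus L'\pitchfork N\pitchfork B\oplus B'\pitchfork B''\oplus N'\pitchfork B\oplus L'.
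\]
So after adding a constant formation, the two Lagrangians are joined by a chain of length four. A chain $L^{(0)}\pitchfork\cdots\pitchfork L^{(m)}$ with $m\in\{3,4\}$ gives a chain of length $m-1$ in the double:
\[
L^{(0)}\oplus L^{(1)}\pitchfork\Delta\pitchfork L^{(3)}\oplus L^{(2)}\pitchfork L^{(4)}\oplus L^{(1)},
\]
where the last term is omitted if $m=3$. The formation added is constant if $m=4$ and trivial if $m=3$. Two such steps give a boundary.
\end{proof}

Let $C$ be a finite complex with a symmetric, homotopy perfect pairing $\varphi$ of parity $n$. Let $C^\vee$ be its dual, with $(d\xi)(b)=-(-1)^{|\xi|}\xi(db)$. Grade it so that the chain map $\widehat\varphi(a)=\varphi(a,-)$ is even. Form the cone
\[
Z=C^\vee\oplus\mathsf sC,\qquad d(\mathsf sa)=\widehat\varphi(a)-\mathsf s\,da .
\]
Give $Z$ the symmetric pairing of parity $n+1$ in which both summands are isotropic and $\{\xi,\mathsf sb\}=(-1)^{|\xi|}\xi(b)$. It is perfect, and it is closed because $\varphi$ is symmetric. Since $Z$ is contractible, $dZ=\ker d$ is a Lagrangian summand. Put
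\[
\Phi(C,\varphi)=(Z;C^\vee,dZ).
\]
For odd $n$, let $w(C,\varphi)\in\Lodd(k)$ be its class.

\begin{proposition}\label{prop:strict}
Call two such pairs equivalent if there is a homotopy equivalence between them that preserves the pairings up to homotopy. For even $n$, every $(C,\varphi)$ is equivalent to a pair with perfect pairing. For odd $n$, the class $w(C,\varphi)$ depends only on the equivalence class. It vanishes if and only if that class contains a pair with perfect pairing.
\end{proposition}

\begin{proof}
If $\eta$ is symmetric, then $\mathsf sa\mapsto\mathsf sa+\eta(a,-)$ defines an isomorphism $\Phi(C,\varphi+\partial\eta)\cong\Phi(C,\varphi)$. Next, consider adding to $C$ a contractible complex $P\oplus dP$ with zero pairing. This adds to $\Phi$ a constant formation on $P^\vee\oplus\mathsf sP$ and a trivial one on $(dP)^\vee\oplus\mathsf s\,dP$. Any homotopy equivalence of finite complexes is homotopic to an isomorphism after adding such summands. So $w$ is an invariant. If $\varphi$ is perfect, then $C^\vee\pitchfork\mathsf sC\pitchfork dZ$, and $w=0$.

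Now suppose that $n$ is even or $w=0$. By Lemma \ref{lem:null}, $\Phi$ becomes a boundary after adding a constant formation and a trivial one, say on $P_1^\vee\oplus P_1$. Add the contractible complex with $P=P_1\oplus k^{2m|2m}$ for large $m$. This adds those two formations, together with a further constant one and the trivial one on $k^{2m|2m}$ and its dual. The last is a boundary: take the graph of a perfect skew form. So we may assume $C^\vee\pitchfork N\pitchfork dZ$.

Let $h$ be the contraction of $Z$ whose kernel and image are $N$, and define
\[
\varphi'(\xi,\xi')=\{h\xi,\xi'\}\qquad\text{on }C^\vee.
\]
We have $\partial\varphi'(\xi,\xi')=\{\xi,\xi'\}=0$. Since $N$ is isotropic, $\{h\xi,\xi'\}=(-1)^{|\xi|}\{\xi,h\xi'\}$ as in Lemma \ref{lem:transfer}(c), so $\varphi'$ is symmetric. It is perfect, because $h$ maps $C^\vee\cong Z/N$ isomorphically onto $N$, and $N$ is dual to $C^\vee$. Finally $\{\mathsf sa,\widehat\varphi b\}=\varphi(a,b)$, so
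\[
\varphi'(\widehat\varphi a,\widehat\varphi b)-\varphi(a,b)=\{(h\widehat\varphi-\mathsf s)a,\widehat\varphi b\}.
\]
The map $h\widehat\varphi-\mathsf s$ is a closed odd map into a contractible complex, so this pairing is null-homotopic. Thus $(C,\varphi)$ is equivalent to $(C^\vee,\varphi')$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:main}(ii)}\label{app:main}

In Definition \ref{def:operators} we use the operators
\[
\lambda_i(a)=\tfrac12\big(\lambda_i^Ya+(-1)^{|a|}a\lambda_i^X\big).
\]
They satisfy $[d,\lambda_i]=t_i$. The $k[[t]]$-bilinear pairing $(a,b)=\tau\str(ab)$ on $\hA$ is closed and symmetric. It is perfect over $k[[t]]$, because it is perfect modulo $t$. By cyclicity of the supertrace,
\begin{equation}\label{eq:selfadj}
(\lambda_ia,b)=(-1)^{|a|}(a,\lambda_ib).
\end{equation}

\medskip\noindent\textbf{Step 1: a strict trace.} Define a graded commutative DG-algebra over $k[t_i]$ by
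\[
\cG_i=k[t_i]\oplus k[t_i]\theta_i\oplus k[t_i^{\pm1}]\kappa_i,\qquad d\theta_i=\kappa_i .
\]
Here $\kappa_i$ is even, and the last two summands form a square-zero ideal. Put
\[
\cD_0=(\cG_1\otimes\cdots\otimes\cG_n)\otimes_{k[t]}\hA .
\]
For a Laurent polynomial $f$, let $\Tr(f\kappa_1\cdots\kappa_n\otimes a)$ be the coefficient of $t_1^{-1}\cdots t_n^{-1}$ in $f\,\tau\str(a)$. Let $\Tr$ vanish on the other summands. This is an even trace. It is closed because the coefficient of $\theta_i$ has no pole in $t_i$.

Setting the $\kappa_i$ to zero gives a DG-functor $q_0:\cD_0\to\cA_\theta$. Do this one index at a time. At each stage the map has a graded section, and $t_i$ is invertible on its kernel, which is therefore contracted by $t_i^{-1}\lambda_i$. So $q_0$ is a trivial surjection.

\medskip\noindent\textbf{Step 2: comparison of pairings.} Let $K_i=k[t_i]\oplus k[t_i]\theta_i$ with $d\theta_i=t_i$. Both $K_i$ and $\cG_i$ have closed even pairings with values in $k[t_i^{\pm1}]/k[t_i]$. On $K_i$ it is $(f+g\theta_i,f'+g'\theta_i)\mapsto t_i^{-1}ff'$. On $\cG_i$ it is the coefficient of $\kappa_i$ in the product.

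Consider the tensor product of $M=\hA(X,Y)$ with one factor, $K_i$ or $\cG_i$, for each $i$. Multiplying the pairings and taking the coefficient of $t_1^{-1}\cdots t_n^{-1}$ gives a pairing on it. If all factors are $K_i$, this pairing is $\langle pa,pb\rangle$. If all are $\cG_i$, it is $\Tr(ab)$.

Fix $i$ and drop it from the notation. Let $M'$ be the tensor product of $M$ with the factors of index other than $i$, and write $(-,-)$ for its $k[t]$-bilinear pairing. The identities $[d,\lambda]=t$ and \eqref{eq:selfadj} hold on $M'$. Define a chain map $\Psi_i:K_i\otimes M'\to\cG_i\otimes M'$ by
\[
\Psi_i(a+\theta b)=a+\lambda b+\theta b+t^{-1}\kappa a .
\]
For $u=a+\theta b$ and $u'=a'+\theta b'$, the pairing of $\Psi_iu$ with $\Psi_iu'$ exceeds the pairing of $u$ with $u'$ by
\begin{equation}\label{eq:defect}
t^{-1}\big[(a,a')+(\lambda b,a')+(a,\lambda b')\big].
\end{equation}
Put $\eta_i(u,u')=t^{-2}(\lambda a,a')$. The $\theta$-free part of $du$ is $da+tb$, so
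\[
\partial\eta_i(u,u')=t^{-2}\big[([d,\lambda]a,a')+t(\lambda b,a')+(-1)^{|a|}t(\lambda a,b')\big].
\]
By \eqref{eq:selfadj} this equals \eqref{eq:defect}.

Hence $\Psi=\Psi_1\cdots\Psi_n:K\otimes M\to\cD_0(X,Y)$ preserves the pairings up to homotopy. Moreover $q_0\Psi=U$. So $\iota_1=\Psi\sigma_\infty:\cB\to\cD_0$ is a homotopy equivalence which pulls $\Tr(ab)$ back to a pairing homotopic to the residue pairing.

\medskip\noindent\textbf{Step 3: a unital isometry.} Choose even functionals $e^*$ on $\cB(X,X)$ with $e^*(e_X)=1$, and put $e^*=0$ on $\cB(X,Y)$ for $X\ne Y$. The cocycle $\iota_1(e_X)-1_X$ lies in the contractible kernel of $q_0$, so it equals $dc_X$ with $c_X\in\ker q_0$. Put $\iota_0=\iota_1-[d,c\,e^*]$. Then $\iota_0(e_X)=1_X$, and
\[
\langle v,w\rangle-\Tr(\iota_0v\cdot\iota_0w)=\partial\eta(v,w)
\]
for an odd symmetric pairing $\eta$ on $\cB$. We cancel this defect inside a contractible category.

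Let $\cU=\bigwedge(k\epsilon\oplus k\epsilon')\otimes\cB$, where $\epsilon,\epsilon'$ are odd. Here $\cB$ carries the ordinary composition of matrices, and the differential of $\cU$ is just $\partial/\partial\epsilon$. Give $\cU$ the trace $\Tr(\epsilon\epsilon'v)=\res\str(v)$, zero on the other summands. Then $\cU$ is contractible and its pairing is perfect.

Write $\bar v=v-e^*(v)e_X$, and define an odd operator $\gamma$ on $\cB$ by
\[
\langle\gamma v,w\rangle=\eta(\bar v,w)-\tfrac12\eta(\bar v,\bar w).
\]
Then $\gamma e_X=0$. Since $\eta$ is odd, $\eta(e_X,e_X)=0$, and therefore
\[
\langle\gamma v,w\rangle+(-1)^{|v|}\langle v,\gamma w\rangle=\eta(v,w).
\]
Put $f(v)=v+\epsilon'\gamma v$ and $j(v)=f(v)+\epsilon f(dv)$, where $d$ is the differential of $\cB$. Then $j:\cB\to\cU$ is a chain map with $j(e_X)=1_X$ and $\Tr(jv\cdot jw)=\partial\eta(v,w)$.

Let $\cD(X,Y)=\cD_0(X,Y)\times\cU(X,Y)$, with componentwise composition and the sum of the two traces. Let $q$ be the projection to $\cD_0$ followed by $q_0$. The map $\iota=(\iota_0,j):\cB\to\cD$ is a homotopy equivalence, and
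\[
\iota(e_X)=1_X,\qquad \Tr(\iota v\cdot\iota w)=\langle v,w\rangle .
\]
Define $\pi:\cD\to\cB$ by $\langle\pi a,v\rangle=\Tr(a\cdot\iota v)$. It is a chain map with $\pi\iota=1$.

\medskip\noindent\textbf{Step 4: a self-adjoint homotopy.} Let $\cN\subset\cD_0$ be the ideal generated by the $\theta_i$ and $\kappa_i$. It lies in the radical of the pairing. The quotient $\cD_0/\cN$ is obtained by replacing each $\cG_i$ by
\[
k[t_i]\oplus\big(k[t_i^{\pm1}]/k[t_i]\big)\kappa_i .
\]
Make this replacement one index at a time. Each quotient map is split by monomials, and its kernel is contracted by $\kappa_i\mapsto\theta_i$. So $\cD\to\overline\cD=\cD/\cN$ is a trivial surjection.

Each module above consists of series in the monomials $t^w$, $w\in\mathbb Z^n$, with exponents bounded below and coefficients in finite free $k$-modules. We place $\cB$ and $\cU$ in exponent zero. Call a linear map \emph{bounded} if it is a sum $\sum_{v\ge v_0}f_v$, where $f_v$ shifts exponents by $v\in\mathbb Z^n$. Sums and composites of bounded maps are bounded. The following are bounded: maps induced by $k[[t]]$-linear maps of $M$, the operators $H$, $p$, $\Psi_i$ and $t_i^{-1}\lambda_i$, the monomial splittings, and every map out of a finite module. So on $\overline\cD$ we have bounded maps $\pi'$ and $h'$ with $1-\iota\pi'=[d,h']$.

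Boundedness does not depend on the choice of a $k[[t]]$-basis of $M$. In dual bases of $\hA(X,Y)$ and $\hA(Y,X)$, the pairing on $\cD_0/\cN$ matches exponent $w$ perfectly with exponent $-(1,\ldots,1)-w$. The pairing on $\cU$ is perfect. Transposing each $f_v$, we see that every bounded operator $f$ on $\overline\cD$ has a unique bounded adjoint, defined by
\[
\Tr(fa\cdot b)=(-1)^{|f||a|}\Tr(a\cdot f^\dagger b).
\]
Likewise $\pi$ is bounded. The projector $Q=1-\iota\pi$ is self-adjoint, and $d^\dagger=-d$. Put
\[
h_0=Qh'Q,\qquad h_1=\tfrac12(h_0+h_0^\dagger),\qquad \bar h=h_1dh_1 .
\]
Since $Q\iota=0$, we have $[d,h_0]=Q$. Taking adjoints gives $[d,h_1]=Q$, so $h_1^2$ commutes with $d$. It follows that
\[
[d,\bar h]=Q,\qquad \bar h^2=0,\qquad \bar h^\dagger=\bar h,\qquad \bar h=Q\bar hQ.
\]
Thus the image of $\bar h$ is isotropic and orthogonal to the image of $\iota$.

Finally, $\cD=\iota\cB\oplus\ker\pi$, and $\ker\pi\cong\cN\oplus(\ker\pi)/\cN$ as complexes. Let $h$ be zero on $\iota\cB$, a square-zero contraction on $\cN$, and $\bar h$ on the last summand. Then $(\iota,\pi,h)$ is a retraction satisfying (a) and (c) of Lemma \ref{lem:transfer}. So $\cB$ is strictly unital and cyclic for the residue pairing.

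Transfer gives $F':\cD\to\cB$ and $G':\cB\to\cD$ with $G'F'\simeq1$. By Lemma \ref{lem:transfer}(b), $q$ has an $A_\infty$-section $\psi$. Put $F=F'\psi$ and $G=qG'$. Then $GF\simeq q\psi=1$. \qed

\begin{proof}[Proof of Proposition \ref{prop:KL}]
By Step 2, the pairing $\Tr(ab)$ on $\cD_0$ is homotopy perfect. Under any chain section of $q_0$ it pulls back to a pairing homotopic to $\langle F_1-,F_1-\rangle$. Each
\[
\vartheta_i=\theta_i-t_i^{-1}\kappa_i\lambda_i^Y
\]
is a closed endomorphism of $Y$ in $\cD_0$. So $\theta_{i_1}\cdots\theta_{i_r}a\mapsto\vartheta_{i_1}\cdots\vartheta_{i_r}a$, for $i_1<\cdots<i_r$, is such a section. For it, $\theta_S\hA$ pairs nontrivially only with $\theta_{S'}\hA$, where $S'$ is the complement of $S$. Each of these blocks is therefore homotopy perfect. It remains to note that $\Tr(\vartheta_1\cdots\vartheta_n\,ab)=(-1)^n\langle a,b\rangle_{KL}$.
\end{proof}

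\subsection{Proof of Theorem \ref{thm:split}}\label{app:split}

Now $k$ is a $\QQ$-algebra.

\begin{lemma}\label{lem:trace}
There is a non-unital DG-category $\cD'$ with a trace, and an $A_\infty$-functor $\psi:\cA\to\cD'$, such that $\Tr(\psi_1a\cdot\psi_1b)$ is homotopic to $\langle a,b\rangle_{KL}$. In particular the Kapustin--Li pairing is homotopic to a symmetric pairing, and up to homotopy it is independent of the $\lambda_i^X$.
\end{lemma}

\begin{proof}
Let $k[s_i,ds_i]$ denote the polynomial forms on $[0,1]$, and put
\[
\mathcal J_i=\big\{\xi\in k[s_i,ds_i][t_i^{\pm1}]\ :\ \xi|_{s_i=0}\in k[t_i],\ \ \xi|_{s_i=1}=0\big\}.
\]
Let $\cD'=(\mathcal J_1\otimes\cdots\otimes\mathcal J_n)\otimes_{k[t]}\hA$. Define $\Tr(\xi\otimes a)$ as the integral over $[0,1]^n$ of the coefficient of $t_1^{-1}\cdots t_n^{-1}$ in $\xi\,\tau\str(a)$. By Stokes' theorem and the boundary conditions, this is a trace of parity $n$.

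Evaluation at $s=0$ is a DG-functor $\mathrm{ev}:\cD'\to\hA$. As in Step 1 above it is a trivial surjection, since $t_i$ is invertible on the kernel of $\mathcal J_i\to k[t_i]$. Let $\psi$ be the $A_\infty$-section given by Lemma \ref{lem:transfer}(b), restricted to $\cA$.

The elements $u_i=(1-s_i)-t_i^{-1}ds_i\,\lambda_i^Y$ are closed, so $a\mapsto u_1\cdots u_na$ is a homotopy inverse of $\mathrm{ev}$. With a suitable orientation of the cube,
\[
\Tr(u_1\cdots u_na)=\res\str(\lambda_1\cdots\lambda_na).
\]
So $\Tr$ is homotopic to $\res\str(\lambda_1\cdots\lambda_n\,\mathrm{ev}(-))$. Since $\mathrm{ev}$ is multiplicative and $\mathrm{ev}\,\psi_1=1$, the lemma follows.
\end{proof}

The next lemma is the Darboux argument of \cite[\S10]{KS}, with perfectness of the pairing in place of minimality.

\begin{lemma}\label{lem:darboux}
Let $\cC$ be Hom-finite, and let $G:\cC\to\cD'$ be an $A_\infty$-functor to a DG-category with a trace. Let $\varphi$ be a perfect symmetric pairing on $\cC$ homotopic to $\Tr(G_1a\cdot G_1b)$. Then $\cC$ is $A_\infty$-isomorphic, by a functor whose linear term is the identity, to an $A_\infty$-category that is cyclic for $\varphi$.
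\end{lemma}

\begin{proof}
Regard the operations of $\cC$ as a square-zero derivation $Q$ of the completed path algebra on the duals of the $\cC(X,Y)[1]$. Noncommutative forms are formal sums of cyclic words in the coordinates $v$ and their differentials $\mathrm dv$. The \emph{weight} of a word is its number of letters. Symmetric pairings are the $2$-forms of weight two, and such a pairing is invariant exactly when the Lie derivative $L_Q$ kills it. The trace pairing pulls back along $G$ to a $2$-form that is killed by $\mathrm d$ and $L_Q$ and has weight two part $\Tr(G_1a\cdot G_1b)$. These are formal identities, valid over any ring; see \cite[\S10]{KS} and \cite[\S2]{AT}.

Add to this form $L_Q\eta$, where $\eta$ is a suitable symmetric homotopy. We obtain
\[
\Omega=\varphi+\Omega_3+\Omega_4+\cdots,\qquad \mathrm d\Omega=0,\quad L_Q\Omega=0,
\]
with $\Omega_m$ of weight $m$. Let $\Omega_m$ be the first nonzero higher term. Contracting with the Euler derivation and dividing by $m$ gives $\Omega_m=\mathrm d\alpha$. As $\varphi$ is perfect, there is an even derivation $\xi$ raising weight by $m-2$ whose contraction with $\varphi$ is $-\alpha$. Then $L_\xi\varphi=-\Omega_m$. So the automorphism $v\mapsto v+\xi(v)$ removes $\Omega_m$ and leaves the lower terms unchanged.

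The composite of these automorphisms converges. It carries $\Omega$ to $\varphi$, and it carries $Q$ to a derivation $Q'$ with $L_{Q'}\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
A cyclic finite model gives (a) by definition and (b) by Proposition \ref{prop:strict}.

Conversely, assume (a) and (b). For each unordered pair $X\ne Y$, choose a finite complex $\cC(X,Y)\simeq\cA(X,Y)$ and put $\cC(Y,X)=\cC(X,Y)^\vee$. By Proposition \ref{prop:KL}, the latter is homotopy equivalent to $\cA(Y,X)$, compatibly with the pairings. For each $X$, Proposition \ref{prop:strict} gives a finite complex $\cC(X,X)\simeq\cA(X,X)$ with a perfect symmetric pairing homotopic to the Kapustin--Li pairing.

Homotopy transfer makes $\cC$ an $A_\infty$-category, with functors $F$ and $G$ satisfying $GF\simeq1$. By Lemma \ref{lem:trace}, we may apply Lemma \ref{lem:darboux} to $\psi G$. Composing $F$ and $G$ with the resulting isomorphism and its inverse gives a cyclic finite model.
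\end{proof}

\end{document}
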